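\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{conjA}{Conjecture $\mathrm{A}_n$}
\newtheorem*{conjB}{Conjecture $\mathrm{B}_d$}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{cl}{Claim}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Div}{div}

\title[$F$-purity of isolated log canonical singularities]
{On the $F$-purity of isolated log canonical singularities:
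a proof by residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{log canonical singularities, $F$-pure singularities,
Cartier operator, Poincar\'e residue}
\subjclass[2020]{Primary 14B05; Secondary 13A35, 14E30}

\begin{document}

\begin{abstract}
Fujino and Takagi showed that an isolated log canonical singularity
$x \in X$ is of dense $F$-pure type, provided that Calabi--Yau varieties of
dimension $\mu(x \in X)$ satisfy a weak ordinarity conjecture. This
conjecture is known in dimension at most two. We give a short proof of
their theorem, based on the fact that the Cartier operator commutes with
Poincar\'e residues. The proof applies whenever the closed point $x$ is a
log canonical center.
\end{abstract}

\maketitle

\section*{Introduction}

A singularity in characteristic zero has dense $F$-pure type when the
Frobenius map splits on a dense set of its reductions to positive
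characteristic. Among normal $\Q$-Gorenstein singularities this property is
expected to characterize the log canonical ones, just as strongly
$F$-regular type characterizes the log terminal ones \cite{Ha}, \cite{HW}.
Fujino--Takagi \cite{FT} studied the following case of this expectation.

\begin{conjA}
Let $X$ be a normal $\Q$-Gorenstein variety of dimension $n$ over an
algebraically closed field of characteristic zero. At an isolated
non-log-terminal point of $X$, log canonicity is equivalent to dense
$F$-pure type.
\end{conjA}

Dense $F$-pure type implies log canonicity by Hara--Watanabe \cite{HW}. The
converse needs arithmetic input. Takagi \cite{Ta} derived it from the weak
ordinarity conjecture of Musta\c{t}\u{a}--Srinivas \cite{MS}, which concerns
all smooth projective varieties. The theorem of \cite{FT} requires only the
special case below, and only for $d$ equal to Fujino's invariant
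$\mu(x \in X)$ (see Definition \ref{mu}).

\begin{conjB}
If $V$ is a projective variety of dimension $d$ in characteristic zero with
rational singularities and $K_V \sim 0$, then Frobenius is bijective on
$H^d(V_s, \sO_{V_s})$ for a dense set of reductions $V_s$ of $V$.
\end{conjB}

The proof in \cite{FT} identifies the socle of $H^n_x(\sO_X)$ with the top
cohomology of such a variety $V$. It starts from a dlt blow-up, runs a
second minimal model program, and uses vanishing theorems to follow the
cohomology of the boundary through each flip and contraction. It then
descends to a minimal stratum by a chain of Mayer--Vietoris isomorphisms,
taken from the Hodge theoretic part of \cite{Fu2}.

In this paper we follow one differential form instead. Suppose that $K_X$ is
trivialized by an $n$-form $\theta$. On a log resolution, $\theta$ has simple
poles along a divisor $E$. Let $W$ be a smallest stratum of $E$ over $x$; its
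dimension is $\mu=\mu(x \in X)$. The iterated residue of $\theta$ is a
nonzero regular $\mu$-form $\eta$ on $W$. After reduction modulo $p$, the
Cartier operator $C$ satisfies $C(\theta)=u\theta$ for a regular function $u$
on $X$, and taking residues gives
$$C(\eta)=u(x)\,\eta.$$
If Frobenius is bijective on $H^\mu(W, \sO_W)$, then $C(\eta) \ne 0$. Hence
$u$ is a unit at $x$, and $u^{-1}C$ gives a Frobenius splitting. It remains
to see that $W$ is birational to a variety covered by Conjecture
$\mathrm{B}_\mu$. For this we contract the zeros of $\theta$ and use that the
residue of a form without zeros has no zeros. The outcome is the following.

\begin{mainthm}[=Theorem \ref{main}]
Let $x \in X$ be a log canonical singularity over an algebraically closed
field of characteristic zero. Assume that $x$ is an isolated
non-log-terminal point or, more generally, that the closed point $x$ is a
log canonical center. Then Conjecture $\mathrm{B}_\mu$ for
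$\mu=\mu(x \in X)$ implies that $x \in X$ is of dense $F$-pure type. For
$\mu \le 2$ the conclusion holds unconditionally.
\end{mainthm}

As in \cite{FT}, Conjecture $\mathrm{A}_3$ follows (Corollary \ref{dim3}).

Besides resolution of singularities and duality, we quote three results: the
existence of log canonical models of klt pairs \cite{BCHM}, the rationality
of canonical singularities \cite{El}, and, for the case $\mu \le 2$, the
existence of ordinary reductions of abelian and K3 surfaces \cite{Og},
\cite{BZ}, \cite{JR}. Each is used once, and the original proof also depends
on all three. Outside these results we need no vanishing theorem, no local
cohomology, no Hodge theory and no theory of dlt pairs.

Several ideas below come from earlier work. The plan of applying Conjecture
$\mathrm{B}_\mu$ to a model of $W$ is that of \cite{FT}. The existence of this
model (Proposition \ref{model}) is due to Fujino \cite{Fu1}, \cite{Fu2}, and
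residues along minimal log canonical centers are studied by Koll\'ar
\cite{Ko2}. Our direct proof of Proposition \ref{model} perturbs to a klt
pair, as in Hacon's construction of dlt blow-ups \cite[Theorem 3.1]{KK}, and
then uses the classical effectivity of the different. The compatibility of
$C$ with residues is also classical. It underlies the splitting criterion of
Mehta--Ramanathan \cite{MR} and Schwede's $F$-adjunction \cite{Sc}, and the
Cartier operator along a normal crossing divisor is the link between
ordinarity and $F$-singularities in \cite{MS} and \cite{Ta}. Our contribution
is the observation that this compatibility, applied to one form and one
stratum, replaces the cohomological comparisons of \cite{FT}.

\section{Preliminaries on log canonical singularities and residues}

The base field $k$ is algebraically closed of characteristic zero, and
varieties are quasi-projective. We follow \cite{KM} for discrepancies and
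singularities of pairs. In particular, a log canonical variety $X$ is normal
and $\Q$-Gorenstein. A \textit{log canonical center} of $X$ is the center of a
divisor over $X$ with discrepancy $-1$. The non-log-terminal locus is the
union of these centers, so an isolated non-log-terminal point is one of
them.

\begin{defn}[\cite{Fu1}, \cite{Fu2}, \cite{FT}]\label{mu}
Let $X$ be log canonical and let the closed point $x$ be a log canonical
center. Suppose first that $K_X$ is Cartier. Choose a projective resolution
$f\colon Y \to X$ for which $\Exc(f)$ and $\Supp f^{-1}(x)$ are simple normal
crossing divisors, and write
$$K_Y=f^*K_X+G-E$$
with $E$ and $G$ effective, exceptional and without common components. The
divisor $E$ is reduced. Its \textit{strata} are the irreducible components of
intersections of one or more of its components. One sets
$$\mu(x \in X)=\min\{\dim W \mid W \text{ is a stratum of } E,\ f(W)=x\}.$$

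In general, let $r$ be the index of $K_X$ at $x$, shrink $X$ so that
$rK_X \sim 0$, and form the index one cover
$$X'=\Spec_X \bigoplus_{i=0}^{r-1}\sO_X(iK_X) \longrightarrow X.$$
Then $X'$ is log canonical, $K_{X'}$ is Cartier, and the unique point $x'$
over $x$ is a log canonical center (see \cite[Definition 5.19]{KM} and the
discrepancy formula in the proof of \cite[Proposition 5.20]{KM}). One sets
$\mu(x \in X)=\mu(x' \in X')$.
\end{defn}

The number $\mu(x \in X)$ does not depend on the choices. We will not need
this fact, since our argument works for any choice.

By a \textit{top form} on a variety $T$ we mean a nonzero rational
differential form $\xi$ of degree $\dim T$. We regard $\xi$ as a form on every
variety birational to $T$. When $T$ is normal, $\Div_T\xi$ denotes its divisor,
and we say that $\xi$ \textit{has no zeros} on $T$ if $\Div_T \xi \le 0$. If
$\xi$ has a simple pole along a prime divisor $S$, then at the generic point
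of $S$ we have $\xi=\frac{dt}{t}\wedge \zeta$, with $t$ an equation of $S$ and
$\zeta$ regular. The \textit{Poincar\'e residue} $\Res_S\xi=\zeta|_S$ is a top
form on $S$.

\begin{setup}\label{setting}
Let $x \in X$ and $f\colon Y \to X$ be as in Definition \ref{mu}, with $X$
affine of dimension $n$ and $K_X \sim 0$. Fix a top form $\theta$ with
$\Div_X\theta=0$, so that
$$\Div_Y\theta=G-E.$$
Fix a stratum $W$ of dimension $\mu=\mu(x \in X)$ with $f(W)=x$. It is a
smooth projective variety, and it is a component of $E_1 \cap \dots \cap E_c$,
where $c=n-\mu$ and the $E_i$ are components of $E$. No other component of $E$
meets $W$, because $\dim W$ is minimal. No component of $G$ contains $W$,
because $E+G$ has simple normal crossing support.

Around any point of $W$ we may therefore choose local coordinates
$t_1, \dots, t_n$, with $E_i=\{t_i=0\}$ for $i \le c$, and write
\begin{equation}\label{theta}
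\theta=g\,\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_c}{t_c}\wedge
dt_{c+1}\wedge\dots\wedge dt_n,
\end{equation}
where $g$ is regular and $g|_W \ne 0$. Put $W_0=Y$ and $\theta_0=\theta$. For
$1 \le i \le c$, let $W_i$ be the component of $E_1\cap\dots\cap E_i$ containing
$W$. By \eqref{theta} and induction, $\theta_{i-1}$ has a simple pole along
$W_i \subset W_{i-1}$, and we put $\theta_i=\Res_{W_i}\theta_{i-1}$. The last
residue $\eta=\theta_c$ is locally given by
\begin{equation}\label{eta}
\eta=(g\,dt_{c+1}\wedge\dots\wedge dt_n)|_W.
\end{equation}
Thus $\eta$ is a nonzero element of $H^0(W, \omega_W)$.
\end{setup}

The next lemma is the effectivity of the different (cf.\
\cite[Section 4.1]{Ko1}), expressed in terms of forms. It holds with no
hypothesis on the singularities, and we include its proof.

\begin{lem}\label{no zeros}
Let $\xi$ be a top form with no zeros on a normal variety $T$, and suppose
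that $\xi$ has a simple pole along a prime divisor $S$. Then $\Res_S\xi$ has
no zeros on the normalization $\nu\colon S^\nu \to S$.
\end{lem}

\begin{proof}
The question is local, and $T$ is Cohen--Macaulay outside a closed subset of
codimension at least three. So we may take $T$ affine and Cohen--Macaulay.
Applying $\mathcal{H}om(-,\omega_T)$ to
$0 \to \sO_T(-S) \to \sO_T \to \sO_S \to 0$ gives a surjection
$$\omega_T(S) \longrightarrow \mathcal{E}xt^1(\sO_S,\omega_T)=\omega_S,$$
which is the Poincar\'e residue, up to sign, where $T$ and $S$ are smooth.
Duality for $\nu$ gives an inclusion
$\nu_*\omega_{S^\nu}=\mathcal{H}om(\nu_*\sO_{S^\nu},\omega_S)\subseteq\omega_S$,
which is the identity where $S$ is smooth. Hence every global section of
$\omega_{S^\nu}$ is the residue of a global section of $\omega_T(S)$.

Since $\Div_T\xi+S \le 0$, each global section of $\omega_T(S)$ equals $a\xi$
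for a regular function $a$. So every global section of $\omega_{S^\nu}$ is a
regular multiple of $\Res_S\xi$. As $S^\nu$ is affine, these sections do not
all vanish along any prime divisor. Therefore $\Res_S\xi$ has no zeros.
\end{proof}

We take one theorem from the minimal model program. It is the birational
case of \cite[Theorem 1.2 (2)]{BCHM}, in which the bigness hypothesis is
automatic. It passes from $\mathbb{C}$ to $k$ by the Lefschetz principle.

\begin{thm}[\cite{BCHM}]\label{bchm}
Let $Y \to X$ be a projective birational morphism with $X$ affine, let
$(Y,\Delta)$ be a klt pair with $\Delta$ a $\Q$-divisor, and let
$L \sim_\Q K_Y+\Delta$. Then $(Y,\Delta)$ has a log canonical model
$\phi\colon Y \dashrightarrow Z$ over $X$. In particular:
\begin{enumerate}
\item $Z$ is normal and projective over $X$, the map $\phi$ is birational, and
$\phi^{-1}$ contracts no divisor;
\item $\phi_*L$ is $\Q$-Cartier and ample;
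\item $H^0(Y, mL)=H^0(Z, m\phi_*L)$ inside the function field, for all
sufficiently divisible $m>0$.
\end{enumerate}
\end{thm}

\section{Preliminaries on $F$-purity and the Cartier operator}

A \textit{model} of a finite collection of varieties, morphisms and forms over
$k$ is a descent of the collection to a finitely generated $\Z$-subalgebra
$A \subseteq k$. A subscript $s$ denotes the fiber over a closed point
$s \in \Spec A$, whose residue field is finite. We use the standard facts on
models collected in \cite[Section 2.2]{MS}. In particular, the density
conditions below do not depend on the model, so we are free to enlarge $A$.

\begin{defn}
A point $x$ of a variety $X$ over a perfect field of characteristic $p>0$ is
\textit{$F$-pure} if some $\sO_{X,x}$-linear map $F_*\sO_{X,x} \to \sO_{X,x}$
sends $1$ to $1$, where $F$ denotes Frobenius. A point $x$ of a variety $X$
over $k$ is of \textit{dense $F$-pure type} if, for a model over $A$, the closed
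points $s$ for which $x_s \in X_s$ is $F$-pure are dense in $\Spec A$.
\end{defn}

\begin{rem}\label{birational}
Let $V$ and $V'$ be birational projective varieties of dimension $d$ over $k$,
both with rational singularities, and let $\widetilde V$ be a common
resolution. The pull-back maps
$$H^d(V,\sO_V) \longrightarrow H^d(\widetilde V,\sO_{\widetilde V})
\longleftarrow H^d(V',\sO_{V'})$$
are isomorphisms. By generic base change they remain so on all closed fibers
of a suitable model, where they commute with Frobenius. Thus Frobenius is
bijective on $H^d(V_s,\sO_{V_s})$ if and only if it is bijective on
$H^d(V'_s,\sO_{V'_s})$.
\end{rem}

We recall the \textit{Cartier operator} $C$ on rational $d$-forms of a smooth
$d$-dimensional variety $T$ over a perfect field of characteristic $p$ (see
\cite[Section 1.3]{BK} and \cite[Section 3.3]{MS}). If $t_1,\dots,t_d$ are
\'etale coordinates on an affine open set $U$, then each $h \in \sO(U)$ has a
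unique expansion
$$h=\sum_{\alpha \in \{0,\dots,p-1\}^d} h_\alpha^p\,t^\alpha,
\qquad h_\alpha \in \sO(U),$$
and
\begin{equation}\label{cartier}
C\Bigl(h\,\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_d}{t_d}\Bigr)
=h_0\,\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_d}{t_d}.
\end{equation}
For $d=0$ this is the $p$-th root map. The operator $C$ is independent of the
coordinates, is additive, satisfies $C(a^p\xi)=aC(\xi)$, and preserves regular
forms. The map $C\colon F_*\omega_T \to \omega_T$ is the Grothendieck dual of
$\sO_T \to F_*\sO_T$. So when $T$ is projective, $C$ on $H^0(T,\omega_T)$ is
Serre dual to Frobenius on $H^d(T,\sO_T)$, and one is bijective exactly when
the other is.

The following proposition produces the Frobenius splitting.

\begin{prop}\label{key}
In Setting \ref{setting}, there is a model over some $A$ with the following
property. If $s \in \Spec A$ is a closed point and Frobenius is bijective on
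$H^\mu(W_s,\sO_{W_s})$, then $x_s \in X_s$ is $F$-pure.
\end{prop}

\begin{proof}
Fix one affine chart $U \subseteq Y$ meeting $W$ on which \eqref{theta} holds
and $W \cap U=\{t_1=\dots=t_c=0\}$. For $A$ large enough, the following
persist on every closed fiber: $X$ is a normal variety and $\Div_X\theta=0$;
the morphism $f$ is birational; $W$ is a smooth projective variety with
$f(W)=x$; the form $\eta$ is regular and nonzero; and the $t_i$ are \'etale
coordinates on $U$ in which $W$, $\theta$ and $\eta$ are described as above. We
work on the fiber over $s$ and drop the subscript.

For $a \in \sO(X)$, define $\varphi(a)$ by $C(a\theta)=\varphi(a)\theta$. This
function is regular on the smooth locus of $X$, and hence on $X$ by normality.
We obtain an $\sO_X$-linear map $\varphi\colon F_*\sO_X \to \sO_X$. Put
$u=\varphi(1)$. It suffices to show that $u(x) \ne 0$, for then $u^{-1}\varphi$
is defined at $x$ and sends $1$ to $1$.

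Let $h=g\,t_{c+1}\cdots t_n \in \sO(U)$, and let a bar denote restriction to
$W \cap U$. Then \eqref{theta} and \eqref{eta} read
$$\theta=h\,\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n},
\qquad
\eta=\bar h\,\frac{d\bar t_{c+1}}{\bar t_{c+1}}\wedge\dots\wedge
\frac{d\bar t_n}{\bar t_n}.$$
Expand $h=\sum h_\alpha^p t^\alpha$. By \eqref{cartier}, the equation
$C(\theta)=u\theta$ says that $h_0=(f^*u)h$. Since $f(W)=x$, it follows that
$\overline{h_0}=u(x)\bar h$. On the other hand, restriction to $W$ kills the
terms of the expansion with $(\alpha_1,\dots,\alpha_c) \ne 0$, and what
remains is the expansion of $\bar h$ in the coordinates
$\bar t_{c+1},\dots,\bar t_n$. So \eqref{cartier} on $W$ gives
$$C(\eta)=\overline{h_0}\,\frac{d\bar t_{c+1}}{\bar t_{c+1}}\wedge\dots\wedge
\frac{d\bar t_n}{\bar t_n}=u(x)\,\eta.$$
By hypothesis and Serre duality, $C$ is injective on $H^0(W,\omega_W)$. As
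$\eta \ne 0$, we conclude that $u(x) \ne 0$.
\end{proof}

\section{Main result}

Here is the precise form of the arithmetic hypothesis of \cite{FT}.

\begin{conjB}
Let $V$ be a projective variety of dimension $d$ over $k$ with rational
singularities and $K_V \sim 0$. For any model of $V$ over $A$, the closed
points $s$ for which Frobenius is bijective on $H^d(V_s,\sO_{V_s})$ are dense
in $\Spec A$.
\end{conjB}

The low-dimensional case is known. We recall the argument, following
\cite{FT} and \cite[Proposition 5.3]{MS}.

\begin{lem}\label{low}
Conjecture $\mathrm{B}_d$ is true for $d=0,1,2$.
\end{lem}

\begin{proof}
The case $d=0$ is trivial. Rational Gorenstein surface singularities are Du
Val, so in the other cases the minimal resolution of $V$ has trivial
canonical class. By Remark \ref{birational} we may assume that $V$ is an
elliptic curve, an abelian surface or a K3 surface.

A variety of one of these types over a number field has, after a finite
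extension of that field, ordinary reduction at infinitely many primes. This
is \cite[pp.~370--372]{Og} for abelian surfaces, and hence for elliptic
curves by taking squares. For K3 surfaces it is \cite[Theorem 0.1]{BZ}; see
also \cite{JR}. At an ordinary prime, Frobenius is bijective on the top
cohomology of the structure sheaf.

We must find a suitable $s$ in any given nonempty open subset of $\Spec A$.
After localizing $A$, we may assume that this subset is $\Spec A$, and that
the model is smooth and projective with all geometric fibers of the same type
as $V$. A maximal ideal of $A \otimes \Q$ gives a homomorphism
$A \to \sO_K[1/N]$ for some number field $K$ and some $N>0$. After enlarging
$K$, the induced family over $\sO_K[1/N]$ has an ordinary closed fiber. Let $s$
be the image in $\Spec A$ of the corresponding prime. Bijectivity of Frobenius
is unaffected by a finite extension of the residue field, so $s$ has the
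required property.
\end{proof}

\begin{thm}\label{main}
Let $x \in X$ be a log canonical singularity over an algebraically closed
field $k$ of characteristic zero. Assume that the closed point $x$ is a log
canonical center, as is the case when $x$ is an isolated non-log-terminal
point. Then Conjecture $\mathrm{B}_\mu$ for $\mu=\mu(x \in X)$ implies that
$x \in X$ is of dense $F$-pure type. For $\mu \le 2$ the conclusion holds
unconditionally.
\end{thm}

To connect Conjecture $\mathrm{B}_\mu$ with Proposition \ref{key}, we need a
birational model of $W$ with trivial canonical class.

\begin{prop}[cf.\ \cite{Fu2}, \cite{Ko2}]\label{model}
In Setting \ref{setting}, the stratum $W$ is birational to a projective
variety $V$ with rational singularities and $K_V \sim 0$.
\end{prop}

\begin{proof}
We first remove the zeros of $\theta$. Put $Y^\circ=Y \setminus \Supp G$.

\begin{cl}
There are a normal variety $Z$, projective over $X$, and an open immersion
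$Y^\circ \subseteq Z$ over $X$, such that $\theta$ has no zeros on $Z$.
\end{cl}

\begin{proof}[Proof of Claim]
Since $X$ is affine and $f$ is birational, every line bundle on $Y$ has a
nonzero section. So there is an effective divisor $B$ with $-B$ ample. Choose
a rational number $\varepsilon>0$ so small that
$$L=G-\varepsilon B$$
has positive coefficient along every component of $G$. For a small rational
$\delta>0$, the divisor $\delta E-\varepsilon B$ is ample. By Bertini's theorem
there is an effective $H \sim_\Q \delta E-\varepsilon B$ such that
$(Y,(1-\delta)E+H)$ is klt. As $K_Y+(1-\delta)E+H \sim_\Q L$, Theorem
\ref{bchm} provides $\phi\colon Y \dashrightarrow Z$. Take $m$ so divisible that
$-m\varepsilon B$ and $m\phi_*L$ are very ample and
$H^0(Y,mL)=H^0(Z,m\phi_*L)$. Then $\phi$ is the map defined by $H^0(Y,mL)$.
Since $B$ is effective and $G$ is effective and exceptional, we have
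$$H^0(Y,-m\varepsilon B) \subseteq H^0(Y,mL) \subseteq H^0(Y,mG)=\sO(X).$$

On $Y^\circ$ the divisors $mL$ and $-m\varepsilon B$ agree. So the first
inclusion shows that $\phi|_{Y^\circ}$ is an immersion, and it is open because
$\phi$ is birational. The second inclusion shows that every member of
$|m\phi_*L|$ has the form $m\phi_*L+\Div_Z a$ with $a$ regular, and therefore
contains every component of $\phi_*G$. This linear system is free, so
$\phi_*G=0$. Since $\phi^{-1}$ contracts no divisor, we get
$\Div_Z\theta=\phi_*(G-E) \le 0$.
\end{proof}

Next we take residues. Each $W_i^\circ=W_i \cap Y^\circ$ is smooth, and it is
nonempty because $W \not\subseteq \Supp G$. Put $V_0=Z$. For $1 \le i \le c$,
let $V_i$ be the normalization of the closure of $W_i^\circ$ in $V_{i-1}$; it
contains $W_i^\circ$ as an open subset. That closure is a prime divisor along
which $\theta_{i-1}$ has a simple pole with residue $\theta_i$. By the Claim,
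Lemma \ref{no zeros} and induction, $\theta_i$ has no zeros on $V_i$. Hence
$V=V_c$ is a normal variety birational to $W$ with
$$\Div_V\eta \le 0.$$
It is projective, being finite over the fiber of $Z \to X$ at $x$.

Finally, let $\pi\colon \widetilde V \to V$ be a resolution that dominates $W$.
The form $\eta$ is regular on $W$, so $\Div_{\widetilde V}\eta \ge 0$. Pushing
forward gives $\Div_V\eta \ge 0$. Thus $\Div_V\eta=0$, and $K_V \sim 0$.
Moreover, $K_{\widetilde V}-\pi^*K_V=\Div_{\widetilde V}\eta$ is effective, so $V$
has canonical singularities. Canonical singularities are rational by
\cite{El} (see also \cite[Theorem 5.22]{KM}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x' \in X'$ be the index one cover. The projection
$\sigma\colon \sO_{X',x'} \to \sO_{X,x}$ onto the summand of degree zero is
$\sO_{X,x}$-linear and sends $1$ to $1$. The same holds on the closed fibers of
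a suitable model. If $\psi$ is a Frobenius splitting of $\sO_{X'_s,x'_s}$, then
$\sigma_s\circ\psi$ restricts to a Frobenius splitting of $\sO_{X_s,x_s}$. We may
thus replace $X$ by $X'$ and, after shrinking, assume that we are in Setting
\ref{setting}.

Take $V$ as in Proposition \ref{model}. Choose $A$ large enough for
Proposition \ref{key}, and for Remark \ref{birational} applied to $V$ and $W$.
By Conjecture $\mathrm{B}_\mu$, Frobenius is bijective on $H^\mu(V_s,\sO_{V_s})$
for a dense set of closed points $s \in \Spec A$. For these $s$ it is bijective
on $H^\mu(W_s,\sO_{W_s})$, so $x_s \in X_s$ is $F$-pure by Proposition
\ref{key}. The last assertion follows from Lemma \ref{low}.
\end{proof}

\begin{rem}
Theorem \ref{bchm} serves only to bring $W$ within the scope of Conjecture
$\mathrm{B}_\mu$. If $\mu=0$, then $W$ is a point. In that case Proposition
\ref{key} and the index one cover already show that $x_s \in X_s$ is $F$-pure
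for all closed points $s$ of a suitable model.
\end{rem}

\begin{cor}[\cite{FT}]\label{dim3}
Conjecture $\mathrm{A}_3$ is true.
\end{cor}

\begin{proof}
Dense $F$-pure type implies log canonicity by \cite[Theorem 3.9]{HW}. The
converse follows from Theorem \ref{main}, because
$\mu(x \in X) \le \dim X-1=2$.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[BCHM]{BCHM}
C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan,
\textit{Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BZ]{BZ}
F.~A.~Bogomolov and Yu.~G.~Zarhin,
\textit{Ordinary reduction of K3 surfaces},
Cent. Eur. J. Math. \textbf{7} (2009), 206--213.

\bibitem[BK]{BK}
M.~Brion and S.~Kumar,
\textit{Frobenius splitting methods in geometry and representation theory},
Progr. Math. \textbf{231}, Birkh\"auser, 2005.

\bibitem[El]{El}
R.~Elkik,
\textit{Rationalit\'e des singularit\'es canoniques},
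Invent. Math. \textbf{64} (1981), 1--6.

\bibitem[Fu1]{Fu1}
O.~Fujino,
\textit{The indices of log canonical singularities},
Amer. J. Math. \textbf{123} (2001), 229--253.

\bibitem[Fu2]{Fu2}
O.~Fujino,
\textit{On isolated log canonical singularities with index one},
J. Math. Sci. Univ. Tokyo \textbf{18} (2011), 299--323.

\bibitem[FT]{FT}
O.~Fujino and S.~Takagi,
\textit{On the $F$-purity of isolated log canonical singularities},
Compos. Math. \textbf{149} (2013), 1495--1510; arXiv:1112.2383.

\bibitem[Ha]{Ha}
N.~Hara,
\textit{A characterization of rational singularities in terms of injectivity
of Frobenius maps},
Amer. J. Math. \textbf{120} (1998), 981--996.

\bibitem[HW]{HW}
N.~Hara and K.-i.~Watanabe,
\textit{$F$-regular and $F$-pure rings vs.\ log terminal and log canonical
singularities},
J. Algebraic Geom. \textbf{11} (2002), 363--392.

\bibitem[JR]{JR}
K.~Joshi and C.~S.~Rajan,
\textit{Frobenius splitting and ordinarity},
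preprint version, arXiv:math/0110070.

\bibitem[Ko1]{Ko1}
J.~Koll\'ar,
\textit{Singularities of the minimal model program},
Cambridge Tracts in Math. \textbf{200}, Cambridge Univ. Press, 2013.

\bibitem[Ko2]{Ko2}
J.~Koll\'ar,
\textit{Sources of log canonical centers},
arXiv:1107.2863.

\bibitem[KK]{KK}
J.~Koll\'ar and S.~J.~Kov\'acs,
\textit{Log canonical singularities are Du Bois},
J. Amer. Math. Soc. \textbf{23} (2010), 791--813.

\bibitem[KM]{KM}
J.~Koll\'ar and S.~Mori,
\textit{Birational geometry of algebraic varieties},
Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[MR]{MR}
V.~B.~Mehta and A.~Ramanathan,
\textit{Frobenius splitting and cohomology vanishing for Schubert varieties},
Ann. of Math. (2) \textbf{122} (1985), 27--40.

\bibitem[MS]{MS}
M.~Musta\c{t}\u{a} and V.~Srinivas,
\textit{Ordinary varieties and the comparison between multiplier ideals and
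test ideals},
Nagoya Math. J. \textbf{204} (2011), 125--157.

\bibitem[Og]{Og}
A.~Ogus,
\textit{Hodge cycles and crystalline cohomology},
in: Hodge cycles, motives, and Shimura varieties,
Lecture Notes in Math. \textbf{900}, Springer, 1982, 357--414.

\bibitem[Sc]{Sc}
K.~Schwede,
\textit{$F$-adjunction},
Algebra Number Theory \textbf{3} (2009), 907--950.

\bibitem[Ta]{Ta}
S.~Takagi,
\textit{Adjoint ideals and a correspondence between log canonicity and
$F$-purity},
Algebra Number Theory \textbf{7} (2013), 917--942.

\end{thebibliography}

\end{document}
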